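\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\Kge{{\cal K}^{\rm loc}_\ge(\beta,\kappa)}
\def\Kle{{\cal K}^{\rm loc}_\le(\beta,\kappa)}
\def\KK{{\cal K}(\beta,\kappa)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the heat kernel estimates for Schr\"odinger operators with supercritical killing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho, Kim and Song obtained two-sided estimates, for all times and in all dimensions, on the heat kernel of $\Delta-V$ when $V\ge0$ behaves like $\kappa|x|^{-(2+2\beta)}$ at the origin. We give a short, self-contained proof of these estimates for the same classes of potentials. Stopping the Brownian path at both ends reduces the problem to bounds on two survival probabilities, and these follow from three explicit space-time barriers. No iteration, chaining or Dirichlet heat kernel estimate is needed.
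\end{abstract}

\section{Introduction}\label{s:intro}

For $V\ge0$, the Schr\"odinger operator $\Delta-V$ generates Brownian motion killed at rate $V$. The classical theory of its semigroup can be found in \cite{CZ,Si}, and recent heat kernel bounds for locally bounded potentials in \cite{BK,CW}.

When $V(x)=\kappa|x|^{-\alpha}$, the behavior of the heat kernel near the origin depends on $\alpha$. If $0<\alpha<2\wedge d$, then $V$ is in the Kato class, and Gaussian bounds hold for small times. In the critical case $\alpha=2$, studied by Baras and Goldstein \cite{BG}, the Gaussian bounds acquire power weights; see Liskevich and Sobol \cite{LS} and Milman and Semenov \cite{MS}. In the supercritical case $\alpha=2+2\beta>2$, Li and Zhang \cite{LZ} investigated the regularity of solutions, and Cho, Kim and Song \cite{CKS} proved two-sided heat kernel estimates, with weights that vanish exponentially fast at the origin. Uniform bounds for a related operator with a singular drift had been obtained by Grigor'yan, Ouyang and R\"ockner \cite{GOR}.

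The purpose of this paper is to give a simpler proof of the heat kernel estimates of \cite{CKS}. Fix $d\ge1$ and $\beta,\kappa>0$. Put $\R^d_0:=\R^d\setminus\{0\}$ and
\[
q(t,x,y):=(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)},\qquad
h(r):=(r\wedge1)^{-(d-2-\beta)/2}\exp\Big(-\frac{\sqrt\kappa}{\beta(r\wedge1)^\beta}\Big).
\]
The small time estimates involve the constant $\eta_1:=(2^{-(12+7\beta)/(2+\beta)}\beta\sqrt\kappa)^{1/(2+\beta)}$ and the functions
\[
r_t:=t^{1/(2+\beta)},\qquad
\Phi_\eta(t,x):=1\wedge\frac{h(|x|)}{h(\eta r_t)},\qquad
\Lambda(t,x,y):=\frac{t}{(|x|\vee|y|\vee r_t)^{2+2\beta}}.
\]
For the large time estimates, let $\ell(r):=h(r)$ for $0<r<1$, and for $r\ge1$ let
\[
\ell(r):=\begin{cases}1&\text{if }d\ge3,\\ \log(e-1+r)&\text{if }d=2,\\ r&\text{if }d=1.\end{cases}
\]
For $t\ge4$, let $H(t,r):=h(r)$ if $d\ge3$, and $H(t,r):=1\wedge(\ell(r)/\ell(\sqrt t))$ if $d\le2$.

We call a pair $x,y\in\R^d_0$ \emph{admissible} if $d\ge2$, or if $d=1$ and $xy>0$. The heat kernel vanishes on all other pairs. For the heat kernel $p^{\beta,\kappa}$ of $\Delta-\kappa|x|^{-(2+2\beta)}$, the results read as follows.

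\begin{thm}[{\cite[Theorem 1.1]{CKS}}]\label{t:special-small}
There are $c_1,\dots,c_6>0$ such that for all $t\in(0,4]$ and all admissible $x,y$,
\[
c_1e^{-c_2\Lambda(t,x,y)}q(c_3t,x,y)\le
\frac{p^{\beta,\kappa}(t,x,y)}{\Phi_{\eta_1}(t,x)\Phi_{\eta_1}(t,y)}
\le c_4e^{-c_5\Lambda(t,x,y)}q(c_6t,x,y).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{CKS}}]\label{t:special-large}
There are $c_1,\dots,c_4>0$ such that for all $t\ge4$ and all admissible $x,y$,
\[
c_1q(c_2t,x,y)\le\frac{p^{\beta,\kappa}(t,x,y)}{H(t,|x|)H(t,|y|)}\le c_3q(c_4t,x,y).
\]
\end{thm}

We prove the versions for general potentials, \cite[Theorems 4.1 and 6.1]{CKS}. They are contained in Theorems \ref{t:small} and \ref{t:large} below, of which Theorems \ref{t:special-small} and \ref{t:special-large} are special cases. The proof also allows $\eta_1$ to be replaced by any $\eta>0$ with $\eta^{2+\beta}<(2+\beta)\sqrt\kappa/3$. We do not revisit the counterexamples in \cite{CKS}, or the Green function bounds derived there by integrating the heat kernel estimates in time.

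The only earlier proof we know is that of \cite{CKS}, which passes through more than thirty auxiliary results. For small times it decomposes paths over geometric sequences of annuli, first for the survival probability and then for the kernel. For large times it uses a perturbation inequality, chaining and, when $d=2$, an infinite bootstrap through iterated logarithms. Both parts rely on the Dirichlet heat kernel estimates in exterior domains from \cite{GyS,Zh}.

Our argument is the same in both time regimes. We run Brownian motions from $x$ and from $y$, and stop each when it leaves $B(0,R)$ or at time $t/3$. Here $R$ is of order $r_t$ for small $t$, and $R=\sqrt t$ for large $t$. The middle part of the path is handled by elementary bounds for the Brownian bridge. Each end contributes a survival probability, which we estimate by applying It\^o's formula to an explicit function. The main new ingredient is the barrier
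\[
\frac{u(|x|)}{u\big((|x|^{2+\beta}+bs)^{1/(2+\beta)}\big)},\qquad u\asymp h,
\]
of Lemma \ref{l:S}, which takes the place of both decompositions into annuli.

Several ideas come from earlier work. Factoring a killed heat kernel into two survival probabilities and a free kernel goes back to Varopoulos \cite{Va}; see also \cite{BGR,CKSV}. The stationary barriers of Lemma \ref{l:barrier} are an elementary variant of those in \cite[Lemma 3.5]{CKS}, which are built from Bessel functions. Time-dependent barriers are a known tool for kernel bounds; see for instance \cite{KLR}. Lemma \ref{l:bridge}(ii) uses the standard lower bound for the Gaussian measure of a shifted symmetric set, see \cite{LiS}. Describing large time behavior through a positive harmonic function is familiar from \cite{GM,GrS}. The proofs below use only textbook facts about Brownian motion and linear ordinary differential equations.

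Section \ref{s:pre} reduces heat kernel bounds to survival probability bounds. Section \ref{s:surv} introduces the classes of potentials and estimates the survival probabilities. Sections \ref{s:small} and \ref{s:large} treat small and large times.

\smallskip
\noindent{\bf Notations}: The letters $c,c_0,c_1,\dots$ stand for positive constants, numbered afresh in each statement and proof. They may depend on $d$, $V$ and the parameters fixed in the statement, but not on $t,R,x,y$. We write $f\asymp g$ if $f/g$ lies between two such constants, and use $\wedge$ and $\vee$ for minimum and maximum. A function $u$ on $(0,\infty)$ is identified with $x\mapsto u(|x|)$, so that $\Delta u=u''+(d-1)u'/r$. Finally, $L^V:=\Delta-V$.

\section{Preliminaries}\label{s:pre}

Throughout, $V:\R^d_0\to[0,\infty)$ is a Borel function with
\[
V^*(r):=\sup_{|z|\ge r}V(z)<\infty\quad\text{for every }r>0.
\]
Let $(W,\P_x)$ be Brownian motion with generator $\Delta$, let $T_0$ be its hitting time of the origin, and set
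\[
M_t:={\bf 1}_{\{t<T_0\}}\exp\Big(-\int_0^tV(W_s)\,ds\Big).
\]
Any product containing the factor $M_t$ is read as $0$ on $\{t\ge T_0\}$. The heat kernel of $L^V$ is
\begin{equation}\label{e:p}
p(t,x,y):=q(t,x,y)\,\E^t_{x,y}[M_t],\qquad t>0,\ x,y\in\R^d_0,
\end{equation}
where under $\E^t_{x,y}$ we have $W_s=x+\frac st(y-x)+Z_s$, with $Z$ the bridge of $W$ from $0$ to $0$ in time $t$. Clearly $p\le q$. By time reversal and the Markov property of the bridge, $p$ is symmetric in $x,y$ and
\begin{equation}\label{e:CK}
p(t,x,y)=\int p(s,x,z)p(t-s,z,y)\,dz=\E_x[M_s\,p(t-s,W_s,y)],\qquad 0<s<t.
\end{equation}

The kernel \eqref{e:p} agrees at every point with that of \cite{CKS}. The latter is the limit as $n\to\infty$ of the perturbation series for $L^V$ in $\{|z|>1/n\}$. Expanding the exponential shows that this series equals $q(t,x,y)\E^t_{x,y}[M_t;\min_{s\le t}|W_s|>1/n]$, which increases to \eqref{e:p}. We do not need the assumption $\int_{B(0,1)}V=\infty$ made there.

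For $R>0$, let $\tau_R:=\inf\{s\ge0:|W_s|\ge R\}$ and define
\[
S(t,R,x):=\E_x[M_{\tau_R\wedge t}],\qquad A(t,R,x):=\E_x[M_{\tau_R};\,\tau_R\le t].
\]
Thus $S$ is the probability that the killed process survives until $\tau_R\wedge t$, and $A$ is the probability that it leaves $B(0,R)$ alive by time $t$. Both equal $1$ when $|x|\ge R$, and $S$ is non-increasing in $t$. We estimate them with the following comparison principle.

\begin{lem}\label{l:Ito}
Let $w(s,x)$ be of class $C^{1,2}$ and satisfy $\partial_sw\ge L^Vw$ on $[0,t]\times\{0<|x|\le R\}$. Assume that $w\wedge0\to0$ as $x\to0$, uniformly in $s$. Then, with $\sigma:=\tau_R\wedge t$,
\[
\E_x[M_\sigma\,w(t-\sigma,W_\sigma)]\le w(t,x)\qquad\text{for }0<|x|<R.
\]
In particular, if $w\ge1$ on $\{s=0\}$ and on $\{|x|=R\}$, then $S(t,R,x)\le w(t,x)$.
\end{lem}

\begin{proof}
For $n>1/|x|$, let $\sigma_n:=\sigma\wedge\inf\{s:|W_s|\le1/n\}$. It\^o's formula gives the inequality with $\sigma_n$ in place of $\sigma$. On $\{\sigma<T_0\}$ we have $\sigma_n=\sigma$ for large $n$. On $\{T_0\le\sigma\}$ we have $M_\sigma=0$ and $|W_{\sigma_n}|=1/n$, so the lower limit of the integrand is non-negative. Since $w$ is bounded below, Fatou's lemma applies.
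\end{proof}

The next lemma bounds the kernel away from the origin.

\begin{lem}\label{l:bridge}
{\rm(i)} If $t>0$ and $|x|\vee|y|\le r$, then
\[
p(t,x,y)\le q(t,x,y)\Big[\exp\Big(-t\inf_{0<|z|\le2r}V(z)\Big)+2d\,e^{-r^2/(dt)}\Big].
\]
{\rm(ii)} For every $\delta>0$ there is $c>0$ such that, if $x,y$ are admissible and $|x|\wedge|y|\ge r\ge\delta\sqrt t$, then
\[
p(t,x,y)\ge c\,t^{-d/2}\exp\Big(-\frac{9|x-y|^2}{4t}-tV^*(r/2)\Big).
\]
\end{lem}

\begin{proof}
(i) If $\sup_s|Z_s|\le r$, then $|W_s|\le2r$ on $[0,t]$. By the reflection principle, the maximum of one coordinate of $Z$ exceeds $a>0$ with probability $e^{-a^2/t}$. Hence $\P(\sup_s|Z_s|>r)\le2d\,e^{-r^2/(dt)}$, and (i) follows from \eqref{e:p}.

(ii) Assume $|x|\le|y|$ and put $y':=|x|y/|y|$. Both $|x-y'|$ and $|y'-y|$ are at most $|x-y|$. Join $x$ to $y'$ by a shortest arc on the sphere of radius $|x|$ (if $d=1$, then $y'=x$), and join $y'$ to $y$ by a segment. This curve lies in $\{|z|\ge r\}$ and has length at most $(\pi/2+1)|x-y|\le3|x-y|$. Let $\omega:[0,t]\to\R^d$ traverse it at constant speed, and put $\varphi(s):=\omega(s)-x-\frac st(y-x)$. Then $\varphi(0)=\varphi(t)=0$ and
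\[
\int_0^t|\varphi'|^2ds=\int_0^t|\omega'|^2ds-\frac{|x-y|^2}t\le\frac{8|x-y|^2}t.
\]
Let $F$ be the set of paths of supremum norm at most $\delta\sqrt t/2$. By the Cameron--Martin formula and the symmetry $Z\mapsto-Z$,
\[
\P(Z-\varphi\in F)=e^{-\frac14\int_0^t|\varphi'|^2ds}\,
\E\Big[\cosh\Big(\frac12\int_0^t\varphi'\cdot dZ\Big);Z\in F\Big]
\ge e^{-2|x-y|^2/t}\,\P(Z\in F).
\]
By scaling, $\P(Z\in F)$ is a positive constant depending only on $d$ and $\delta$. If $W-\omega=Z-\varphi\in F$, then $W$ stays in $\{|z|\ge r/2\}$, so $M_t\ge e^{-tV^*(r/2)}$. Now use \eqref{e:p}.
\end{proof}

We end the section with the reduction on which all four heat kernel bounds rest.

\begin{lem}\label{l:factor}
{\rm(i)} There is $c>0$ such that for all $t,R>0$, $\eps\in(0,1/8]$ and $x,y\in\R^d_0$,
\[
p(t,x,y)\le c\,S(t/3,R,x)\,S(t/3,R,y)\,t^{-d/2}\exp\Big(-\frac{\eps|x-y|^2}t+\frac{32\eps R^2}t\Big).
\]
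{\rm(ii)} For every $\delta>0$ there are $c_1,c_2>0$ such that for all $t>0$, $R\ge\delta\sqrt t$ and admissible $x,y$,
\[
p(t,x,y)\ge c_1A(t/3,R,x)\,A(t/3,R,y)\,t^{-d/2}\exp\Big(-c_2\frac{|x-y|^2+R^2}t-tV^*(R/2)\Big).
\]
\end{lem}

\begin{proof}
Let $\sigma:=\tau_R\wedge(t/3)$. Apply \eqref{e:CK} with $s=t/3$, then the strong Markov property at $\sigma$, and then \eqref{e:CK} again. This gives $p(t,x,y)=\E_x[M_\sigma\,p(t-\sigma,W_\sigma,y)]$. By symmetry we can do the same in the other variable, with an independent Brownian motion $W'$ started at $y$. Marking its functionals with primes, we get
\begin{equation}\label{e:two}
p(t,x,y)=\E_x\otimes\E_y\big[M_\sigma M'_{\sigma'}\,p(s,z,z')\big],
\end{equation}
where $s:=t-\sigma-\sigma'\in[t/3,t]$, $z:=W_\sigma$ and $z':=W'_{\sigma'}$. Since $|z-x|\le2R$ and $|z'-y|\le2R$,
\begin{equation}\label{e:dist}
\tfrac12|x-y|^2-16R^2\le|z-z'|^2\le2|x-y|^2+32R^2.
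\end{equation}

For (i), insert $p(s,z,z')\le q(s,z,z')\le c\,t^{-d/2}e^{-2\eps|z-z'|^2/t}$ in \eqref{e:two} and use \eqref{e:dist}.

For (ii), restrict \eqref{e:two} to the event that $\tau_R\vee\tau_R'\le t/3$ and $M_\sigma M'_{\sigma'}>0$. On this event $z,z'$ are admissible and $|z|\wedge|z'|\ge R\ge\delta\sqrt s$. Apply Lemma \ref{l:bridge}(ii) to $p(s,z,z')$ and use \eqref{e:dist}.
\end{proof}

\section{Survival probability estimates}\label{s:surv}

In this section we bound $S$ from above and $A$ from below. The classes of potentials are those of \cite[Definition 3.1]{CKS}.

\begin{defn}
(i) $V\in\Kge$ if there are $\beta'\in(0,\beta)$ and $C_1>0$ such that
\[
V(x)\ge\kappa|x|^{-2-2\beta}-C_1|x|^{-2-\beta'}\quad\text{for }0<|x|\le1.
\]
(ii) $V\in\Kle$ if there are $\beta'\in(0,\beta)$ and $C_2>0$ such that
\[
V(x)\le\kappa|x|^{-2-2\beta}+C_2|x|^{-2-\beta'}\quad\text{for }0<|x|\le1.
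\]
(iii) $V\in\KK$ if $V\in\Kge\cap\Kle$ and there are $C_3,\gamma>0$ such that
\begin{equation}\label{e:decay}
V(x)\le C_3|x|^{-2-\gamma}\quad\text{for }|x|>1.
\end{equation}
\end{defn}

Write $k:=\sqrt\kappa$ and $m:=(d-2-\beta)/2$. On every bounded interval $(0,R_0]$,
\begin{equation}\label{e:h}
h(r)\asymp r^{-m}\exp\Big(-\frac k{\beta r^\beta}\Big).
\end{equation}
The function $h$ is positive, continuous, increasing near $0$ and constant on $[1,\infty)$. Hence it is \emph{almost increasing}: $h(r)\le ch(r')$ whenever $r\le r'$.

With $\beta'$ as in (i) or (ii), put $a:=(\beta-\beta')/2$ and
\[
u_\pm(r):=r^{-m}\exp\Big(-\frac k{\beta r^\beta}\pm r^a\Big).
\]
Then $u_\pm\asymp h$ on $(0,1]$, and $g_\pm:=u_\pm'/u_\pm$ satisfies
\begin{equation}\label{e:g}
g_\pm(r)=\frac k{r^{1+\beta}}+\frac{-m\pm ar^a}r,\qquad
g_\pm'(r)=-\frac{(1+\beta)k}{r^{2+\beta}}+O(r^{-2})\quad\text{as }r\to0.
\end{equation}

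\begin{lem}\label{l:barrier}
If $V\in\Kge$, then $L^Vu_-\le0$ near the origin. If $V\in\Kle$, then $L^Vu_+\ge0$ near the origin.
\end{lem}

\begin{proof}
Since $-2m-(1+\beta)+(d-1)=0$, \eqref{e:g} gives
\[
\frac{\Delta u_\pm}{u_\pm}=g_\pm^2+g_\pm'+\frac{d-1}rg_\pm
=\frac\kappa{r^{2+2\beta}}\pm\frac{2ak}{r^{2+\beta-a}}+O(r^{-2}).
\]
As $\beta-a>\beta'>0$, the middle term dominates both $r^{-2-\beta'}$ and $r^{-2}$ when $r\to0$.
\end{proof}

The next lemma is the key step. To motivate its barrier, note that the Doob transform by $u_-$ has radial drift $2g_-(r)\sim2kr^{-1-\beta}$, and under such a drift $r^{2+\beta}$ grows linearly in time.

\begin{lem}\label{l:S}
Suppose $V\in\Kge$ and $0<b<(2+\beta)k$. There are $r_0\in(0,1/2]$ and $c>0$ such that
\[
S(t,R,x)\le c\Big(1\wedge\frac{h(|x|)}{h(R)}\Big)
\qquad\text{for all }t>0,\ 0<R\le r_0\wedge(bt)^{1/(2+\beta)},\ x\in\R^d_0.
\]
\end{lem}

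\begin{proof}
Since $S\le1$ and $h$ is almost increasing, it suffices to prove $S\le ch(|x|)/h(R)$ for $|x|<R$. Since $S$ is non-increasing in $t$, we may assume $bt=R^{2+\beta}$.

Write $u=u_-$, $g=g_-$ and $f:=1/u$, so that $f'=-gf$ and $f''=(g^2-g')f$. By \eqref{e:g} and Lemma \ref{l:barrier}, for small $r_0$ we have $f'<0<f''$ and $L^Vu\le0$ at all radii up to $2r_0$. For $0\le s\le t$ and $0<r=|x|\le R$, define
\[
\rho:=(r^{2+\beta}+bs)^{1/(2+\beta)}\in[r,2R],\qquad
w(s,x):=u(r)\big(f(\rho)+f(R)\big).
\]
We have $\partial_s\rho=b\rho^{-1-\beta}/(2+\beta)$ and $\partial_r\rho=(r/\rho)^{1+\beta}$. The latter lies in $(0,1]$ and is non-decreasing in $r$. Thus $\Delta\rho\ge0$, and
\[
\Delta[f(\rho)]=f''(\rho)(\partial_r\rho)^2+f'(\rho)\Delta\rho\le f''(\rho).
\]
The product rule, $L^Vu\le0$ and \eqref{e:g} now give
\begin{align*}
\frac{L^Vw-\partial_sw}{u(r)f(\rho)}
&\le(g^2-g')(\rho)-2g(r)g(\rho)\Big(\frac r\rho\Big)^{1+\beta}+\frac{b\,g(\rho)}{(2+\beta)\rho^{1+\beta}}\\
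&=\frac1{\rho^{2+2\beta}}\Big(k^2-2k^2+\frac{bk}{2+\beta}+o(1)\Big),
\end{align*}
where $o(1)\to0$ as $r_0\to0$, uniformly in $0<r\le\rho\le2r_0$. Since $b<(2+\beta)k$, the right side is negative once $r_0$ is small enough.

Moreover, $w\ge0$, and $w\ge1$ if $s=0$ or $r=R$. At $s=t$ we have $\rho\ge R$, so $f(\rho)\le f(R)$. Lemma \ref{l:Ito} yields $S(t,R,x)\le w(t,x)\le2u(|x|)/u(R)$, and $u\asymp h$ on $(0,1]$.
\end{proof}

For the lower bound, suppose $V\in\Kle$. By Lemma \ref{l:barrier} and the finiteness of $V^*$, we can choose a continuous function $\overline V:(0,\infty)\to[0,\infty)$ such that $V(x)\le\overline V(|x|)$ on $\R^d_0$ and $\overline V=\Delta u_+/u_+$ near $0$. If \eqref{e:decay} holds, we also arrange that $\overline V(r)\le cr^{-2-\gamma}$ for $r\ge1$. Let $v\in C^2(0,\infty)$ be the solution of the linear equation
\begin{equation}\label{e:v}
(r^{d-1}v')'=r^{d-1}\overline Vv
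\end{equation}
that equals $u_+$ near $0$. Both $v$ and $v'$ are positive near $0$, and $r^{d-1}v'$ is non-decreasing as long as $v>0$. Hence $v>0$ and $v'>0$ on $(0,\infty)$. In particular, $v\asymp h$ on every bounded interval $(0,R_0]$.

\begin{lem}\label{l:A}
Suppose $V\in\Kle$. For all $t,R>0$ and $x\in\R^d_0$,
\[
A(t,R,x)\ge\frac13\,e^{-2R^2/t}\Big(1\wedge\frac{v(|x|)}{v(R)}\Big).
\]
\end{lem}

\begin{proof}
We may assume $r:=|x|<R$. Increasing $V$ decreases $A$, so we may also assume $V=\overline V$, and then $L^Vv=0$. Put
\[
\mu:=\frac Rt+\frac1{\sqrt t},\qquad w(s,x):=v(r)\big(1-e^{\mu(r-R)+\mu^2s}\big).
\]
Then $w\to0$ as $x\to0$, uniformly in $s\in[0,t]$, and
\[
\partial_sw-L^Vw=\mu e^{\mu(r-R)+\mu^2s}\Big(2v'(r)+\frac{d-1}rv(r)\Big)\ge0.
\]
Also $w\ge0$ when $s=0$ and $r\le R$, while $w\ge-v(R)e^{\mu^2t}$ when $r=R$ and $s\le t$. Therefore Lemma \ref{l:Ito} gives
\[
v(R)e^{\mu^2t}A(t,R,x)\ge-w(t,x)\ge v(r)\big(e^{\mu^2t-\mu R}-1\big)\ge\tfrac12v(r)e^{\mu^2t-\mu R},
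\]
where the last step uses $\mu^2t-\mu R=\mu\sqrt t\ge1$. To finish, note that $\mu R\le2R^2/t+1/4$ and $e^{-1/4}/2>1/3$.
\end{proof}

\section{Small time heat kernel estimates}\label{s:small}

\begin{thm}\label{t:small}
Let $T>0$ and $\eta>0$.

\noindent{\rm(i)} Suppose $V\in\Kge$ and $\eta^{2+\beta}<(2+\beta)\sqrt\kappa/3$. There are $c_1,c_2,c_3>0$ such that for all $t\in(0,T]$ and $x,y\in\R^d_0$,
\[
p(t,x,y)\le c_1\Phi_\eta(t,x)\Phi_\eta(t,y)\,e^{-c_2\Lambda(t,x,y)}\,q(c_3t,x,y).
\]
{\rm(ii)} Suppose $V\in\Kle$. There are $c_4,c_5,c_6>0$ such that for all $t\in(0,T]$ and all admissible $x,y$,
\[
p(t,x,y)\ge c_4\Phi_\eta(t,x)\Phi_\eta(t,y)\,e^{-c_5\Lambda(t,x,y)}\,q(c_6t,x,y).
\]
\end{thm}

Since $\eta_1^{2+\beta}\le2^{-6}\beta\sqrt\kappa$, both parts apply with $\eta=\eta_1$, and this is \cite[Theorem 4.1]{CKS}. In the proofs we assume, by symmetry, that $|x|\le|y|$.

\subsection{Small time upper estimates}

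\begin{proof}[Proof of Theorem \ref{t:small}{\rm(i)}]
\emph{Case 1: $|x|\ge\eta r_t$.} Here $\Phi_\eta(t,x)\asymp\Phi_\eta(t,y)\asymp1$. Put $r:=|y|\vee r_t$. Since $r^{2+\beta}\ge t$, we have $r^2/t\ge t/r^{2+2\beta}=\Lambda(t,x,y)$. Also $V(z)\ge\frac\kappa2|z|^{-2-2\beta}-c_1$ on $\R^d_0$, so
\[
t\inf_{0<|z|\le2r}V(z)\ge c_2\Lambda(t,x,y)-c_1T.
\]
Lemma \ref{l:bridge}(i) now gives the claim.

\smallskip
\emph{Case 2: $|x|<\eta r_t$.} Fix $\eta'>\eta$ with $b:=3(\eta')^{2+\beta}<(2+\beta)k$. Let $r_0$ be as in Lemma \ref{l:S} and put $R:=r_0\wedge(\eta'r_t)$. Then $R^{2+\beta}\le bt/3$, and $h(R)\asymp h(\eta'r_t)$ for $t\le T$. Hence
\[
S(t/3,R,z)\le c_3\Phi_{\eta'}(t,z)\qquad\text{for all }z\in\R^d_0.
\]
Put $N:=r_t^{-\beta}$. By \eqref{e:h},
\[
\frac{h(\eta r_t)}{h(\eta'r_t)}\asymp e^{-c_0N},\qquad\text{where }c_0:=\frac k\beta\big(\eta^{-\beta}-(\eta')^{-\beta}\big)>0.
\]
Since $|x|<\eta r_t$, we have $\Phi_\eta(t,x)\asymp h(|x|)/h(\eta r_t)$. It follows that
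\[
S(t/3,R,x)\le c_4e^{-c_0N}\Phi_\eta(t,x),\qquad S(t/3,R,y)\le c_4\Phi_\eta(t,y).
\]
Note that $R^2/t\le(\eta')^2N$. Applying Lemma \ref{l:factor}(i) with $\eps$ so small that $32\eps(\eta')^2\le c_0/2$, we obtain
\[
p(t,x,y)\le c_5\Phi_\eta(t,x)\Phi_\eta(t,y)\,e^{-c_0N/2}\,t^{-d/2}e^{-\eps|x-y|^2/t}.
\]
This suffices, because $N=t/r_t^{2+2\beta}\ge\Lambda(t,x,y)$.
\end{proof}

\subsection{Small time lower estimates}

\begin{proof}[Proof of Theorem \ref{t:small}{\rm(ii)}]
Put $R:=\eta r_t$ and $r:=|x|\vee R$. Then $r\ge R\ge\delta\sqrt t$ with $\delta:=\eta T^{-\beta/(4+2\beta)}$, and $tV^*(r/2)\le c_1(T+t/r^{2+2\beta})$. We claim that
\begin{equation}\label{e:low}
p(t,x,y)\ge c_2\Phi_\eta(t,x)\Phi_\eta(t,y)\,t^{-d/2}\exp\Big(-\frac{c_3|x-y|^2}t-\frac{c_3t}{r^{2+2\beta}}\Big).
\end{equation}
If $|x|\ge R$, this follows from Lemma \ref{l:bridge}(ii), since $\Phi_\eta\le1$. If $|x|<R$, then $r=R$ and $R^2/t=\eta^{4+2\beta}t/r^{2+2\beta}$. As $v\asymp h$ on $(0,\eta r_T]$, Lemma \ref{l:A} gives
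\[
A(t/3,R,z)\ge c_4e^{-6R^2/t}\Phi_\eta(t,z)
\]
for $|z|<R$, and this bound is trivial for $|z|\ge R$. So \eqref{e:low} follows from Lemma \ref{l:factor}(ii).

It remains to bound $t/r^{2+2\beta}$. If $|y|\le2r$, then $|y|\vee r_t\le(2\vee\eta^{-1})r$, and thus $t/r^{2+2\beta}\le c_5\Lambda(t,x,y)$. If $|y|>2r$, then $|x-y|\ge r\ge\eta r_t$, and thus
\[
\frac t{r^{2+2\beta}}\le\eta^{-4-2\beta}\frac{r^2}t\le\eta^{-4-2\beta}\frac{|x-y|^2}t.
\]
In both cases \eqref{e:low} gives the assertion.
\end{proof}

\section{Large time heat kernel estimates}\label{s:large}

\begin{thm}\label{t:large}
{\rm(i)} Suppose $V\in\Kle$ satisfies \eqref{e:decay}. There are $c_1,c_2>0$ such that for all $t\ge4$ and all admissible $x,y$,
\[
p(t,x,y)\ge c_1H(t,|x|)H(t,|y|)\,q(c_2t,x,y).
\]
{\rm(ii)} Suppose $V\in\Kge$. There are $c_3,c_4>0$ such that for all $t\ge4$ and $x,y\in\R^d_0$,
\[
p(t,x,y)\le c_3H(t,|x|)H(t,|y|)\,q(c_4t,x,y).
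\]
\end{thm}

For $V\in\KK$ both bounds hold, and this is \cite[Theorem 6.1]{CKS}. We will use that $\ell$ is almost increasing and that, in every dimension,
\begin{equation}\label{e:H}
H(t,r)\asymp1\wedge\frac{\ell(r)}{\ell(\sqrt t)}\qquad\text{for }t\ge4,\ r>0.
\end{equation}

\subsection{Large time lower estimates}

Lemma \ref{l:A} holds for all times, so we only need the growth of $v$ at infinity.

\begin{lem}\label{l:growth}
If $V\in\Kle$ satisfies \eqref{e:decay}, then $v\asymp\ell$ on $(0,\infty)$.
\end{lem}

\begin{proof}
We already know this on $(0,1)$. For $r\ge1$, put $\Gamma(r):=1+\int_1^rs^{1-d}ds\asymp\ell(r)$. Integrating \eqref{e:v} twice gives
\[
v(r)=v(1)+v'(1)(\Gamma(r)-1)+\int_1^r(\Gamma(r)-\Gamma(s))\,s^{d-1}\,\overline V(s)v(s)\,ds.
\]
Hence $v\ge(v(1)\wedge v'(1))\Gamma$. For the reverse bound, observe that for $1\le s\le r$,
\[
s^{d-1}\frac{\Gamma(s)(\Gamma(r)-\Gamma(s))}{\Gamma(r)}
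\le s^{d-1}\big[\Gamma(s)\wedge(\Gamma(r)-\Gamma(s))\big]\le s(1+\log s).
\]
Here we use the first term of the minimum if $d\le2$ and the second if $d\ge3$. Thus $f:=v/\Gamma$ satisfies
\[
f(r)\le c+c\int_1^rs^{-1-\gamma}(1+\log s)f(s)\,ds,
\]
and Gronwall's inequality shows that $f$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}{\rm(i)}]
Take $R=\sqrt t$. By \eqref{e:decay}, $tV^*(R/2)$ is bounded for $t\ge4$. By Lemmas \ref{l:A} and \ref{l:growth} and by \eqref{e:H}, $A(t/3,R,z)\ge cH(t,|z|)$ for all $z\in\R^d_0$. Apply Lemma \ref{l:factor}(ii) with $\delta=1$.
\end{proof}

\subsection{Large time upper estimates}

\begin{lem}\label{l:S-large}
Suppose $V\in\Kge$. There is $c>0$ such that $S(t/3,\sqrt t,x)\le cH(t,|x|)$ for all $t\ge4$ and $x\in\R^d_0$.
\end{lem}

\begin{proof}
Put $R:=\sqrt t$ and $\theta:=t/12$, so that $1+\theta\le t/3$. Since $S\le1$ and $\ell$ is almost increasing, by \eqref{e:H} it suffices to show that
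\begin{equation}\label{e:goal}
S(t/3,R,x)\le c\,\ell(|x|)/\ell(R)\qquad\text{for }0<|x|<R.
\end{equation}
We first prove a bound that ignores the decay at the origin:
\begin{equation}\label{e:far}
S(\theta,R,x)\le c_1\ell(|x|\vee1)/\ell(R)\qquad\text{for }0<|x|<R.
\end{equation}
This is trivial for $d\ge3$, so let $d\le2$. Choose $\delta\in(0,1)$ with $V\ge1$ on $\{0<|x|\le\delta\}$. Take a smooth function $U_0$ on $\R^d$ that for $|x|\ge\delta$ equals $|x|$ if $d=1$, and $\log|x|$ if $d=2$. It is bounded below, and $\Delta U_0$ is bounded and vanishes for $|x|>\delta$. Adding a large constant to $U_0$, and then multiplying by a large constant, we obtain a smooth function $U$ with
\[
2\Delta U\le VU\quad\text{and}\quad6\,\ell(|x|\vee1)\le U(x)\le c_2\ell(|x|\vee1)\qquad\text{on }\R^d_0.
\]
Since $\ell(r)/r^2$ is decreasing on $[1,\infty)$,
\begin{equation}\label{e:U}
\frac{U(x)}{\ell(R)}\ge\frac{6|x|^2}{R^2}\ge\frac{|x|^2}{2d\theta}\qquad\text{for }|x|\le R.
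\end{equation}
For $0\le s\le\theta$ and $|x|\le R$, define
\[
w(s,x):=1-\frac s\theta-\frac{|x|^2}{2d\theta}+\frac{2U(x)}{\ell(R)}.
\]
By \eqref{e:U}, $w\ge1-s/\theta+U/\ell(R)\ge U/\ell(R)>0$, and $w\ge1$ if $s=0$ or $|x|=R$. The sum of the first three terms of $w$ solves the heat equation, so
\[
\partial_sw-L^Vw=Vw-\frac{2\Delta U}{\ell(R)}\ge\frac{VU-2\Delta U}{\ell(R)}\ge0.
\]
Lemma \ref{l:Ito} gives $S(\theta,R,x)\le w(\theta,x)\le2U(x)/\ell(R)$, which proves \eqref{e:far}.

Now let $d$ be arbitrary. By Lemma \ref{l:S} with $b=k$ and time $1$, there is a fixed $r_*\in(0,1/2]$ such that $S(1,r_*,x)\le c_3h(|x|)$. If $r_*\le|x|<R$, then $\ell(|x|\vee1)\asymp\ell(|x|)$, and \eqref{e:goal} follows from \eqref{e:far} because $\theta\le t/3$. If $|x|<r_*$, let $\sigma:=\tau_{r_*}\wedge1$. Then $\sigma\le\tau_R$, $\sigma+\theta\le t/3$ and $|W_\sigma|\le1$. By the strong Markov property and \eqref{e:far},
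\[
S(t/3,R,x)\le\E_x\big[M_{\tau_R\wedge(\sigma+\theta)}\big]
=\E_x\big[M_\sigma S(\theta,R,W_\sigma)\big]
\le\frac{c_1S(1,r_*,x)}{\ell(R)}\le\frac{c_1c_3h(|x|)}{\ell(R)},
\]
which is \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}{\rm(ii)}]
Apply Lemma \ref{l:factor}(i) with $R=\sqrt t$ and $\eps=1/8$, and then Lemma \ref{l:S-large}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BK} M. Baraniewicz and K. Kaleta. Integral kernels of Schr\"odinger semigroups with nonnegative locally bounded potentials. arXiv:2302.13886.

\bibitem{BG} P. Baras and J. A. Goldstein. The heat equation with a singular potential. \emph{Trans. Amer. Math. Soc.} {\bf284} (1984), 121--139.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar. Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. \emph{Ann. Probab.} {\bf38} (2010), 1901--1923.

\bibitem{CW} X. Chen and J. Wang. Sharp two-sided heat kernel estimates for Schr\"odinger operators with decaying potentials. arXiv:2401.09005.

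\bibitem{CKS} S. Cho, P. Kim and R. Song. Heat kernel estimates for Schr\"odinger operators with supercritical killing potentials. arXiv:2501.17440.

\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek. Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings. \emph{J. Math. Pures Appl.} {\bf143} (2020), 208--256.

\bibitem{CZ} K. L. Chung and Z. Zhao. \emph{From Brownian Motion to Schr\"odinger's Equation}. Springer, Berlin, 1995.

\bibitem{GM} A. Graves-McCleary and L. Saloff-Coste. Heat kernel estimates for Schr\"odinger operators with decay at infinity on parabolic manifolds. arXiv:2501.04221.

\bibitem{GOR} A. Grigor'yan, S. Ouyang and M. R\"ockner. Heat kernel estimates for an operator with a singular drift and isoperimetric inequalities. arXiv:1211.6169.

\bibitem{GrS} A. Grigor'yan and L. Saloff-Coste. Dirichlet heat kernel in the exterior of a compact set. \emph{Comm. Pure Appl. Math.} {\bf55} (2002), 93--133.

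\bibitem{GyS} P. Gyrya and L. Saloff-Coste. Neumann and Dirichlet heat kernels in inner uniform domains. \emph{Ast\'erisque} {\bf336} (2011).

\bibitem{KLR} M. Kunze, L. Lorenzi and A. Rhandi. Kernel estimates for nonautonomous Kolmogorov equations with potential term. arXiv:1401.2262.

\bibitem{LiS} W. V. Li and Q.-M. Shao. Gaussian processes: inequalities, small ball probabilities and applications. In \emph{Handbook of Statistics} {\bf19}, North-Holland, 2001, 533--597.

\bibitem{LZ} Z. Li and Q. S. Zhang. Regularity of weak solutions of elliptic and parabolic equations with some critical or supercritical potentials. \emph{J. Differential Equations} {\bf263} (2017), 57--87.

\bibitem{LS} V. Liskevich and Z. Sobol. Estimates of integral kernels for semigroups associated with second-order elliptic operators with singular coefficients. \emph{Potential Anal.} {\bf18} (2003), 359--390.

\bibitem{MS} P. D. Milman and Yu. A. Semenov. Global heat kernel bounds via desingularizing weights. \emph{J. Funct. Anal.} {\bf212} (2004), 373--398.

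\bibitem{Si} B. Simon. Schr\"odinger semigroups. \emph{Bull. Amer. Math. Soc.} {\bf7} (1982), 447--526.

\bibitem{Va} N. Th. Varopoulos. Gaussian estimates in Lipschitz domains. \emph{Canad. J. Math.} {\bf55} (2003), 401--431.

\bibitem{Zh} Q. S. Zhang. The global behavior of heat kernels in exterior domains. \emph{J. Funct. Anal.} {\bf200} (2003), 160--176.

\end{thebibliography}

\end{document}
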